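# A Short Construction of an Intrinsically Universal Family of Signal Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** A signal machine moves point-like signals along the real line and rewrites them when they meet. Becker et al. showed that, for every finite set $\mathcal S$ of speeds, one signal machine simulates all those whose speeds lie in $\mathcal S$. This paper proves the same theorem, for the same notion of simulation, with a much smaller construction.

Each simulated signal is escorted by a tape, and a ball bounces between every two adjacent simulated signals. The bounces keep the tapes narrow and reveal when a collision is isolated. Since a ball in a closing gap bounces infinitely often, they also leave enough steps to compute each collision before it happens. Nothing has to be aborted or restarted.

**Key-Words.** Abstract geometrical computation; Intrinsic universality; Signal machine; Simulation; Zeno phenomenon.

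## 1 Introduction

Many cellular automata are best understood through the particles that travel in their space-time diagrams. *Signal machines* [4] keep the particles and discard the grid. Signals are points moving at constant speed on the real line, and a finite table says what replaces them when they meet.

A device is *intrinsically universal* when it can reproduce, within its own model, the behaviour of every other device of that model. Such devices exist among cellular automata [5] and tile assembly systems [6]. For signal machines, Becker et al. [1] defined a simulation in which every simulated signal appears at its exact position. At each instant it must be identifiable from boundedly many neighbouring signals. They proved that each finite set of speeds has a universal machine. To our knowledge, theirs is the only earlier proof.

The difficulty is one of scale. A fixed machine needs many signals to store an arbitrary rule table, so each simulated signal becomes a *macro-signal* of positive width. Simulated signals may come arbitrarily close to one another, so macro-signals must shrink. Yet they may shrink only finitely often before each collision, or the simulator would accumulate.

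In [1], macro-signals have borders. A contact between borders starts a shrinking, a comparison of widths, the survey of a safety zone and a check of positions. The last three can fail and force a restart, and shrinkings can overlap. This takes dozens of families of meta-signals, and the arXiv version leaves some of the cases to an implementation.

The present construction has six kinds of particles. It places a fast *ball* between every two adjacent simulated signals and rests on three observations.

1. Shrinking too much is harmless. A macro-signal can shrink at every bounce, without measuring anything.
2. Many consecutive bounces from one side show that the neighbour on the other side is far away. Isolation is therefore tested by counting.
3. A ball between converging signals bounces infinitely often before they meet. Any finite computation paced by these bounces ends in time, and the ball can then be removed.

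Only one geometric test remains, which decides whether three lines are concurrent.

The definitions and the overall plan come from [1]: a main signal carries its identity and a private copy of the rule table, a collision is checked for isolation and concurrency, and the table is copied to the outputs. Scaling parallel signals by deflecting them twice is a standard primitive [3]. A zigzag between converging signals is the usual example of an accumulation [2]. The new ingredient is to let such zigzags drive the whole simulation. No result of these papers is used in the proof.

Section 2 fixes the definitions and Section 3 the encoding. Section 4 resolves a collision, and Section 5 shows how it is detected beforehand. Section 6 treats whole diagrams, and Section 7 states the theorem.

## 2 Definitions

A *signal machine* consists of a finite set $M$ of *meta-signals*, each with a real speed, and a finite set $R$ of *rules* $\rho^-\to\rho^+$. Each side of a rule is a set of meta-signals with distinct speeds, and $|\rho^-|\ge2$. No two rules have the same left side.

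A *configuration* is a map $\mathbb R\to M\cup R\cup\{\oslash\}$ that takes the void value $\oslash$ at all but finitely many points. Signals move at their speeds. A point where several of them meet holds the rule whose left side they form, and the signals of its right side leave that point. This defines the *space-time diagram* from one collision time to the next. The diagram stops if the collision times accumulate or if no rule applies. Default rules, if any, are counted in $R$.

### 2.1 Simulation and Universality

The following notions are those of [1]. Let $\mathcal A$ and $\mathcal U$ be signal machines.

A function $\operatorname{interp}$ from configurations of $\mathcal U$ to $M_{\mathcal A}\cup R_{\mathcal A}\cup\{\oslash\}$ is *local* if two conditions hold. It returns $\oslash$ on configurations that are void at $0$. On the others, it depends only on the value at $0$ and on the sequences of the first $r$ non-void values on each side, for some constant $r$. Applying it around every position decodes a whole configuration.

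A *representation* $\operatorname{repr}$ assigns to each meta-signal and each rule of $\mathcal A$ a configuration of $\mathcal U$ supported in $[-1,1]$. A configuration $a$ of $\mathcal A$ is encoded by placing at each non-void position $x$ a copy of $\operatorname{repr}(a(x))$, scaled by $d(x)/3$. Here $d(x)$ is the distance to the nearest other non-void position, or $1$ if there is none.

**Definition.** The machine $\mathcal U$ *simulates* $\mathcal A$ if there are a local function and a representation with the following property. Whenever the diagram of $\mathcal A$ from a configuration $a$ is defined at time $t$, so is the diagram of $\mathcal U$ from the encoding of $a$, and the latter decodes to the former at time $t$. The machine $\mathcal U$ is *$\mathcal S$-universal* if it simulates every machine with speeds in $\mathcal S$.

### 2.2 Conventions

**Speeds.** Enlarging $\mathcal S$ only strengthens the claim, and multiplying all speeds by a positive constant only changes the unit of time. So let $\mathcal S=\{s_1<\dots<s_n\}\subset[-1,1]$ with $n\ge2$. Fix $\delta\in(0,1]$ with $s_{i+1}-s_i\ge\delta$ for all $i$. The index $i$ is the *colour* of the speed $s_i$. The inputs of a collision are listed from left to right, so their colours decrease.

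**No annihilation.** We may assume that every possible meeting in $\mathcal A$ has a rule and that every rule has an output. Add the missing rules arbitrarily, and add a meta-signal $\circ$ of speed $s_1$, emitted whenever an output would be empty. When $\circ$ enters a collision it is deleted. The other inputs then follow their rule, or continue unchanged if there is only one.

Erasing $\circ$ gives back the original diagram. This erasure is a pointwise renaming, so it can be composed with $\operatorname{interp}$. Each annihilation causes at most one extra collision, so no accumulation is created.

**Particles.** The universal machine $\mathcal U$ is described through *particles*, each with a speed and a finite state independent of $\mathcal A$. Particles of equal speed may travel together: formally, a meta-signal of $\mathcal U$ is a non-empty set of particle types with the same speed. The text specifies what happens at a meeting, and this defines the rules. Particles cross unchanged unless stated otherwise. Meetings that never occur receive arbitrary rules.

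## 3 Encoding of Signals and Rules

### 3.1 Particles and Constants

Set
$$C=8/\delta,\qquad L=C+2,\qquad K=\lceil 10L/\delta\rceil,\qquad V=2K,\qquad W=4V/\delta .$$
In particular $V\ge200$.

| Particle | Speed | Role |
|---|---|---|
| main of colour $i$ | $s_i$ | stands exactly on a simulated signal |
| cell of colour $i$ | $s_i$ at rest, $-V$ when reversed | holds one tape symbol |
| head | $V$, then $-V$ | reads and reverses cells |
| brake | $V/4$ | puts reversed cells back at rest |
| ball | $\pm V$ | bounces between adjacent mains |
| probe | $W$, then less than $-1$ | tests concurrency |

From now on, *collision* means a meeting of mains, and *event* means any meeting of particles. A main lives from one collision to the next and is successively *newborn*, *awake* and *frozen*. If several particles reach a main together, it treats heads first, then probes, then the ball from its left, then the ball from its right.

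### 3.2 Gaps and Balls

The mains cut the line into *gaps*. A collision closes the *inner* gaps between its inputs and opens a gap between any two consecutive outputs. Its two *outer* gaps persist, since there is at least one output: their *walls* continue along the extreme outputs. Walls have speed at most $1$ in absolute value, so the width $g(t)$ of a bounded gap is $2$-Lipschitz.

A ball reverses its direction at every main or collision it reaches, so it stays in its gap. Such an arrival is a *hit*. In a closing gap, a ball completes each flight before the walls meet. Unless it is removed, it therefore hits both walls infinitely often.

**Lemma 1.** *Let a bounded gap hold a ball during $[t,t+D]$, and let $g$ be its width at any instant of this interval.*

*(a) If one of the walls is not hit during $(t,t+D)$, then $D\le3g/V$.*

*(b) If $t$ and $t+D$ are consecutive hits on the same wall, then $D>g/V$.*

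*Proof.* Each wall stays within distance $D$ of its position at the chosen instant. In case (a) the ball turns at most once, so $VD\le2(g+2D)$. In case (b) it crosses the gap twice, so $VD\ge2(g-2D)$. Both claims follow from $V\ge200$. ∎

### 3.3 Tapes and Passes

Let $\mu_1,\dots,\mu_m$ be the meta-signals of $\mathcal A$. A set of them is written as a block of $m$ bits.

Each main is followed on its right by a *tape* of $N$ cells of its own colour, where $N$ depends only on $\mathcal A$. The tape has two parts.

- The *header* has $m$ cells. The $j$-th holds the colour of $\mu_j$ and two bits, $\mathsf{id}$ and $\mathsf{new}$. In a tape *for* $\mu$, the bit $\mathsf{id}$ is set exactly at $\mu$.
- The *table* lists the input block and the output block of every rule, with separators.

The last cell is flagged, and any cell can be *ticked*. Initially there are no ticks and the $\mathsf{new}$ bits are clear. The *width* $w$ of a tape is the distance from its main to its last cell.

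> **Shrinking rule.** An awake main that is hit starts a pass, unless one of its passes is already in progress.

To start a *pass*, the main emits a head and a brake. The head reverses every resting cell of the main's colour that it meets, and turns back with the last cell. The brake puts the reversed cells of that colour back at rest, and vanishes when it meets the returning head. The pass ends when the main absorbs the head. During a pass, $w$ denotes the width at its start.

Take the start of the pass as origin. A cell of speed $s$ at distance $y$ is reversed at time $y/(V-s)$ and meets the brake at time $8y/(5(V-s))$. Its distance from the line of speed $s'\in\mathcal S$ through the origin is then
$$\frac25\cdot\frac{V-4s'}{V-s}\,y\ \in\ (0,\,y/2). \tag{1}$$
A head that turns back with this cell reaches that line at time
$$\frac{2Vy}{(V-s)(V+s')}<\frac{3y}{V}. \tag{2}$$
Taking $s'=s$ gives the following lemma. The general case is used in Section 4.2.

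**Lemma 2.** *A pass lasts less than $3w/V$ and at least halves the width. Its particles stay within distance $w$ to the right of the main, and the cells remain in order at all times.*

### 3.4 Representing a Signal

The configuration $\operatorname{repr}(\mu)$ has an awake main of the colour of $\mu$ at $0$, a resting tape for $\mu$ in $(0,1/C]$, and a ball at $1$ moving right. The counters and flags introduced below start cleared, and the probe of Section 5.3 starts at rest. Rules are represented in Section 4.2.

## 4 Resolving a Collision

### 4.1 Selecting the Rule

Let $e_1,\dots,e_k$ be the inputs of a coming collision, and $I$ their set of colours. Section 5 arranges that $e_k$ creates a *token* that knows $I$.

The token is a finite piece of state carried by a main, a ball or a head. It moves to a neighbouring input by waiting for the ball of the gap between them. It accesses a tape by riding the head of the next pass. One pass performs either of two operations:

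- read the first unticked cell, possibly change its $\mathsf{new}$ bit, and tick it;
- erase all ticks.

The token is thus a finite automaton with $k\ge2$ one-way tapes that can be rewound. It runs the following program, which does not depend on $\mathcal A$.

1. Read the $k$ headers in step, and write the disjunction of their $\mathsf{id}$ bits in the $\mathsf{new}$ bits of $e_k$.
2. Compare these bits with the successive input blocks on the tape of $e_1$, rewinding the tape of $e_k$ each time, until they agree.
3. Copy the output block that follows into the $\mathsf{new}$ bits of $e_k$. Store the set $E$ of output colours in $e_k$.
4. Freeze $e_k$ and travel to $e_1$. Each main reached on the way freezes and absorbs the ball that brought the token. Then vanish.

A frozen main starts no pass, but a pass already in progress is completed.

### 4.2 Setting the Outputs

Let $w_*$ be the largest width among the input tapes at the instant of a collision. The collision is *ready* if, at that instant:

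- its inputs are frozen, with no pass in progress, and the inner balls have been absorbed;
- the last input holds the correct set $E$, and its $\mathsf{new}$ bits describe the output;
- both outer gaps have width at least $Cw_*$.

At a collision, $\mathcal U$ emits a newborn main of each colour in $E$. It also starts a *birth pass*, whose head and brake know $I$ and $E$.

The head reverses the resting cells with colours in $I$. Once it has met the last cell of each of these colours, it turns back as one returning head for each colour in $E$.

The brake deletes the reversed cells, except those of the last input, which it *splits* into one resting copy for each colour $l\in E$. In the copy of colour $l$, the bit $\mathsf{id}$ is set exactly if $\mathsf{new}$ was set and the cell stands for a meta-signal of colour $l$. Ticks and $\mathsf{new}$ bits are cleared. The brake vanishes when it meets the returning heads.

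A newborn main wakes when its head returns. Unless it is the leftmost output, it then sends a ball into the gap on its left. The outputs wake from right to left.

**Lemma 3.** *Consider a ready collision at time $T$.*

*(a) Each output wakes before $T+3w_*/V$, with a tape for the correct meta-signal, of width at most $w_*/2$.*

*(b) At time $T+t$ with $t<Cw_*/2$, no output has collided again. The outer gaps have width at least $Cw_*-2t$, and the gaps between outputs have width at least $\delta t$.*

*Proof.* Part (a) follows from (1) and (2). The outputs diverge from each other, so none of them collides before an outer gap closes. This gives (b). ∎

For a rule $\rho$, the configuration $\operatorname{repr}(\rho)$ is a ready collision. At $0$ it has the rule of $\mathcal U$ whose inputs are frozen mains with the colours of $\rho^-$, the last one holding the colours of $\rho^+$. Their tapes rest at distinct positions in $(0,1/C]$, and the $\mathsf{new}$ bits of the last one describe $\rho^+$. There is again a ball at $1$ moving right.

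### 4.3 Towards a Whole Diagram

A collision of $\mathcal U$ trusts the set $E$, and a pass recognises cells only by colour. It is convenient to justify both points at the end.

Fix a diagram of $\mathcal A$. Let $T_0=0$ and let $T_1<T_2<\cdots$ be its positive collision times, followed by $\infty$ if there are finitely many. The *guided run* starts from the encoded initial configuration and obeys the rules of $\mathcal U$, with two aids:

- the mains follow the signals of the diagram;
- cells, heads and brakes interact only within their own tape and pass, a birth pass owning the input tapes of its collision.

The run is *continued through* $T_j$ only if it has finitely many events before $T_j$ and all collisions at $T_j$ are ready. This holds for $T_0$ by the choice of $\operatorname{repr}$.

A run continued through $T_j$ is defined on $[0,T_{j+1})$. Indeed, let $t<T_{j+1}$. During $[T_j,t]$, each gap has width bounded away from $0$ from the moment it holds a ball. By Lemma 1(b) there are finitely many hits. A hit starts at most one pass and one flight of a probe, each made of finitely many segments. So there are finitely many events up to time $t$.

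Lemmas 4 to 9 concern the guided run, as far as it is defined.

## 5 Preparing for a Collision

This section uses the following invariant.

> **(B)** Every bounded gap next to an awake main holds exactly one ball.

It holds initially, and births preserve it because outputs wake from right to left. The only other threat is the absorption of a ball by a token. By Lemma 7 below, this happens only between two frozen inputs of a collision, which remain the walls of their gap until it closes.

Formally, (B) and Lemmas 4 to 7 are proved together by induction on the events. At a given instant the lemmas use (B) up to that instant, while (B) uses Lemma 7 only for tokens created earlier.

### 5.1 Keeping Tapes Narrow

A gap opened by a collision is *young* until one of its walls collides. The walls of a young gap diverge.

**Lemma 4.** *If an awake main is next to a bounded gap of width $g$ that is not young, then $w\le g/2$.*

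*Proof.* At the first instant when the hypothesis holds for this main and this gap, we have $w\le g/4$. There are three cases.

- It is time $0$. Then $w\le g/(3C)$.
- The main wakes next to an outer gap. Then $g\ge(C-6/V)w_*\ge4w_*$ by Lemma 3.
- The gap stops being young. Then $g\ge\delta Cw_*/2=4w_*$ by Lemma 3.

By Lemma 1(a), between any instant and the next hit from this gap, $g$ loses at most a fraction $6/V<1/4$ of its value. Since $w$ never increases, $w\le g/3$ up to and including the first hit.

Now suppose that $w\le g_0/3$ at a hit, where $g_0$ is the width of the gap at that hit. Up to the next hit, $g\ge3g_0/4$, so $w\le g/2$. Just after the hit a pass is in progress, and it lasts less than $3w/V\le g_0/V$. By Lemma 1(b) it ends before the next hit. At that hit, $w\le g_0/6\le g/3$, and the argument repeats. ∎

### 5.2 Testing Isolation

An awake main counts its hits. A hit is *decisive* if it and the $K$ previous hits on this awake main all came from the same side.

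**Lemma 5.** *Let a main receive a decisive hit from a gap of width $g$, and let $h\le\infty$ be the width of its other gap. Until the ball reaches the opposite wall, the main does not collide and $h\ge Lg/\delta$.*

*Proof.* Let $g_0$ and $h_0$ be the widths at the decisive hit, and let $D$ be the duration of the last $K$ round trips. Lemma 1(b) gives $VD\ge K(g_0-2D)$. As $V=2K$, this means $VD\ge Kg_0/2$. The other gap produced no hit in the meantime, so Lemma 1(a) gives $h_0\ge VD/3\ge Kg_0/6$.

The next flight lasts at most $3g_0/V$, so it changes each width by at most $g_0/4$. Neither gap closes, and $h\ge Kg_0/8\ge Kg/10\ge Lg/\delta$. ∎

A *front* at time $t$ is a sequence of at least two consecutive mains such that:

- their lines pass through a common point at some time $T>t$;
- the gap on the left of the first main has width at least $L(T-t)$.

Since $L>2$, this inequality persists and that gap cannot close by time $T$. The gaps inside the front close only at $T$. Hence **a front remains a front as long as its last main lives.**

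A main may be *certified* with a set of colours. It keeps its first certificate for life, and certificates are not passed on to outputs. The first way to obtain one is the following.

> **Opening rule.** After a decisive hit from the right on a main of colour $a$, the ball carries $a$ for one flight. If it then hits an awake main of colour $b<a$, that main is certified with $\{a,b\}$.

The two mains meet after a further time at most $g/\delta$. By Lemma 5 they form a front.

### 5.3 Finding the Participants

A certified main must find out whether its right neighbour heads for the same point. It compares the round trip of its left ball with that of a probe sent to the right.

Every gap with a left wall has one probe. The probe either travels in the gap or rests on the left wall, as one bit of that main's state. A new gap starts with its probe at rest. At a collision, the rightmost output takes over this bit from the last input. A probe leaves at speed $W$, turns back at the right wall, and comes to rest at the left wall.

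To choose its return speed, consider three lines of colours $a>b>c$ through one point. Start on the middle line, at time $\tau$ before that point.

A ball sent to the left line is back at time $\lambda\tau$ before the point. By scale invariance, $\lambda$ depends only on $a$ and $b$. The left gap has initial width between $\delta\tau$ and $2\tau$, so Lemma 1 gives
$$\delta/V<1-\lambda\le6/V .$$

A probe sent to the right line reaches it at time $\theta\tau$ before the point, where $\theta=(W-s_b)/(W-s_c)$. Since $1-\theta\le2/(W-1)<\delta/V$, we have $\lambda<\theta<1$. The probe gets back together with the ball if it returns at the *calibrated* speed
$$v_{abc}=s_b-(s_b-s_c)\frac{\theta}{\theta-\lambda}\ \le\ 1-\frac{\delta V}{6}\ <\ -1 .$$
So probes, like balls, are faster than walls.

Now drop the assumption of concurrency. Let the middle line meet the left one at time $T$ and the right one at time $T'$. A ball and a probe that leave at time $t$ return at the respective times
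$$T-\lambda(T-t)\qquad\text{and}\qquad T'-\lambda(T'-t). \tag{3}$$
These are equal if and only if $T=T'$.

> **Extension rule.** When an awake main certified with $I$ is hit from the left and its probe is at rest, it launches the probe, which carries $I$. The probe is *confirmed* if it has returned at this very instant from a calibrated flight that this main launched at its previous left hit.
>
> Let $a>b$ be the two smallest colours of $I$. If the probe reaches an awake main of colour $c<b$, it returns at speed $v_{abc}$. If moreover it is confirmed and that main has met the probe of this gap before, that main is certified with $I\cup\{c\}$. At any other main, or at a collision, the probe returns uncalibrated at speed $-W$.

**Lemma 6.** *A main certified with $I$ is the last main of a front with colour set $I$, and no main of this front is newborn.*

*Proof.* Fronts persist, so it suffices to consider the instant of certification. The opening rule was treated above.

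Let a confirmed probe from $e$ certify $e'$. By induction, $e$ was the last main of a front throughout the previous flight, so its left ball bounced on its predecessor in that front. The main $e'$ has met the probe before and has been the right wall ever since. Hence the previous flight turned on $e'$.

By (3), the line of $e'$ passes through the common point of the front. The front extended by $e'$ was therefore a front when the probe turned. It still is one, because $e'$ is alive. ∎

> **Closing rule.** The first time a certified main receives a decisive hit from the left, it creates a token that knows its certificate.

**Lemma 7.** *Let a token be created at time $t$, and let $T=t+\tau$ be the meeting time of its front. The mains of the front are exactly the inputs of a collision at time $T$, if the diagram lasts that long. They are all awake at time $t$, and no other token is created for this collision. From $t$ to $T$, their tapes have width at most $\tau$ and the outer gaps have width at least $C\tau$.*

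*Proof.* At time $t$ the left outer gap has width at least $L\tau$, by the definition of a front. The last inner gap has width at least $\delta\tau$, so by Lemma 5 the right outer gap also has width at least $L\tau$. Both remain at least $(L-2)\tau=C\tau$ up to time $T$. Thus the mains of the front meet each other and nothing else.

It follows that only the last input of a collision can create a token for it, and it does so only once. So no input is frozen yet, and by Lemma 6 all are awake. The inner gaps are closing, hence not young, and have width at most $2\tau$. Lemma 4 gives $w\le\tau$ for every input, and widths never increase. ∎

## 6 Simulating a Whole Diagram

### 6.1 Every Collision Is Ready

**Lemma 8.** *The guided run is continued through every finite $T_j$.*

*Proof.* Assume that it is continued through $T_j$ and that $T=T_{j+1}$ is finite. Let $e_1,\dots,e_k$ be the inputs of a collision at time $T$. By Lemma 3 they all wake before $T$. Three facts hold.

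1. Until it is absorbed, the ball of an inner gap keeps hitting both walls before $T$. A probe travelling in an inner gap comes to rest before $T$.
2. The outer gaps have positive width at $T$. By Lemma 1(b), hits from them cease some time before $T$.
3. Every pass of an input ends before $T$. Indeed, once all inputs are born, Lemma 4 applied to an inner gap gives $w\le T-t$ at any time $t$ when that input is awake. A pass in progress at time $t$ then lasts less than $3w/V<T-t$.

Suppose that no token is created for this collision. Then no input freezes. By facts 1 and 2, $e_1$ receives a decisive hit from the right, so $e_2$ gets certified.

Let $e_i$ be certified, with $2\le i<k$. Its probe comes to rest and is launched at a left hit. By (3) it returns exactly at the next left hit. It then leaves again, confirmed, and certifies $e_{i+1}$. Hence $e_k$ gets certified. By facts 1 and 2 it receives a decisive hit from the left and creates a token, a contradiction.

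So a token is created. Its program has finitely many steps, each of which waits only for a hit from an inner gap or for a pass. By facts 1 and 3, the program ends before $T$ and no pass is in progress at $T$. By Lemma 7 the outer gaps have width at least $C\tau\ge Cw_*$. The collision is ready.

Finally, every gap that closes at $T$ loses its ball before $T$, and the other gaps have positive width at $T$. As in Section 4.3, there are finitely many events before $T$. ∎

### 6.2 Removing the Aids and Decoding

The *zone* of a main at position $x$ is $[x,x+w]$, or $[x,x+2w_*]$ while the main is newborn. It contains the main's tape and pass. For a newborn main it also contains the birth head, the birth brake and the old tapes, which are at distance at most $w_*+6w_*/V$.

**Lemma 9.** *If the zone of a main $e$ contains another main, then the two are outputs of one collision, or inputs of one collision whose token has been created.*

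*Proof.* If $e$ is frozen, Lemma 7 shows that its zone is shorter than the right outer gap of its coming collision. If $e$ is awake and its right gap is not young, Lemma 4 shows that the zone contains no other main.

Otherwise $e$ is newborn or has a young right gap. Let $T$ be its time of birth. From time $T+w_*/\delta$ on, $e$ is not newborn and a young gap is longer than its zone. Before that time, Lemma 3 shows that no output has collided and that the right outer gap has width at least $(C-2/\delta)w_*>2w_*$. So the zone contains only outputs of that collision. ∎

**Lemma 10.** *The guided run is a space-time diagram of $\mathcal U$, and a local function decodes it to the diagram of $\mathcal A$ at every instant.*

*Proof.* By Lemma 8 the run lasts as long as the diagram of $\mathcal A$, with finitely many events on each compact time interval. Every collision is ready, so the set $E$ produces the correct mains. The first aid is thus superfluous.

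If two zones meet, one contains the main of the other. By Lemma 9 the two mains have different colours, so ordinary passes recognise their own particles by colour.

The particles of a birth pass and its old tapes lie in the zones of newborn mains. By Lemmas 7 and 9, the only zones they meet belong to outputs of the same collision. These outputs all remain newborn until the brake vanishes. Their new cells lie behind the brake, where the outgoing head cannot meet them. The second aid is thus superfluous too.

To define $\operatorname{interp}$, read each rule of $\mathcal U$ in the configuration as the set of its incoming particles. If there is no main at $0$, return $\oslash$. Otherwise, for each main at $0$, of colour $l$, scan to the right and collect the first $m$ cells of colour $l$. If the scan reaches a birth brake, use from that position on the cells that the brake is going to split, each read as its future copy of colour $l$.

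Cells stay in order and $\mathsf{id}$ bits change only in a split. By the preceding paragraphs, the collected cells form the header of this main, and their $\mathsf{id}$ bits give its meta-signal. If there is one main at $0$, return that meta-signal. If there are several, return the rule with those inputs.

The scan stays inside the zone of the main. By Lemma 9, this zone meets at most $2n$ zones, each with $O(nN)$ tape and pass particles of its own. It also meets at most $n+1$ gaps, each with at most one ball and one probe. The scan therefore reads a number $r$ of non-void positions bounded in terms of $n$ and $N$. Cutting it off after $r$ positions, and returning $\oslash$ when it fails, makes $\operatorname{interp}$ local. ∎

### 6.3 An Example

Take three signals of speeds $1$, $0$ and $-1$ heading for one point. The left main is hit only from the right, so it certifies the middle one. The probe of the middle main returns together with its left ball, and then certifies the right main. That main is hit only from the left and creates the token.

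Now move the right signal further right by a tiny amount. The probe misses the ball, so the right main is never certified by it. Meanwhile the balls go on shrinking all three tapes. Close to the first collision, the left gap becomes much narrower than the right one, and the middle main creates a token for two inputs. The failed tests leave nothing to undo.

## 7 Conclusion

The particles and rules of $\mathcal U$ are finite in number and depend only on $\mathcal S$. The simulated machine enters only through $\operatorname{repr}$ and $\operatorname{interp}$. Lemma 10 and the conventions of Section 2.2 therefore give the theorem of Becker et al. [1].

**Theorem 11.** *Every finite set $\mathcal S$ of real numbers admits an $\mathcal S$-universal signal machine. As $\mathcal S$ varies, these machines form an intrinsically universal family.*

The second statement holds because each signal machine uses finitely many speeds. The simulation is exact at every instant before the first accumulation of the simulated diagram, and the simulator creates no earlier accumulation.

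As observed in [1], a family is unavoidable for this notion of simulation, since the simulator must possess every simulated speed. The constants above were chosen to keep the estimates short, and no attempt was made to optimise them.

## References

[1] F. Becker, T. Besson, J. Durand-Lose, A. Emmanuel, M.-H. Foroughmand-Araabi, S. Goliaei and S. Heydarshahi. Abstract Geometrical Computation 10: An intrinsically universal family of signal machines. *ACM Transactions on Computation Theory* 13(1), 2021. arXiv:1804.09018.

[2] F. Becker, M. Chapelle, J. Durand-Lose, V. Levorato and M. Senot. Abstract Geometrical Computation 8: Small machines, accumulations and rationality. arXiv:1307.6468, 2013.

[3] J. Durand-Lose. Abstract Geometrical Computation 1: Embedding black hole computations with rational numbers. *Fundamenta Informaticae* 74(4):491–510, 2006.

[4] J. Durand-Lose. The signal point of view: from cellular automata to signal machines. *Journées Automates Cellulaires*, 2008.

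[5] J. Albert and K. Culik II. A simple universal cellular automaton and its one-way and totalistic version. *Complex Systems* 1, 1987.

[6] D. Doty, J. H. Lutz, M. J. Patitz, R. T. Schweller, S. M. Summers and D. Woods. The tile assembly model is intrinsically universal. *FOCS*, 302–310, 2012.
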